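\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\large \bf Integrability of Stationary Strings near Rotating Black Holes in Five-Dimensional Minimal Gauged Supergravity: Killing Tensors of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stationary strings are integrable in the spacetime of a rotating charged black hole of five-dimensional minimal gauged supergravity. The worldsheet may be tangent to any combination of the three commuting Killing vectors, and the additional integral may come from a locally defined Killing tensor of any rank. For rotation parameters with $a^2\neq b^2$, we prove that the Nambu-Goto string is integrable if and only if the electric charge vanishes and the Killing vector lies on an explicit quadric cone. In particular, the failure of separability found by Ahmedov and Aliev cannot be repaired by other coordinates, by integrals of higher degree, or by setting the string in rigid rotation. For a current-carrying string of Kaluza-Klein type, we show that exactly one strength of the electromagnetic coupling restores integrability on the cone when the black hole is charged. It is the coupling of a fundamental string in the type IIB uplift. We give the Killing tensor explicitly and extend the classification to nonextremal black holes with equal angular momenta.
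\end{abstract}

\maketitle

\section{Introduction}

Strings in black hole spacetimes are of interest for two reasons. In the AdS/CFT correspondence they describe heavy quarks in a thermal medium. They also test how far the hidden symmetries that govern particle motion \cite{carter} extend to objects of finite size. The test is simplest for a string whose worldsheet is tangent to a Killing vector, since its shape is then a geodesic of an effective metric on the space of Killing orbits.

Frolov, Skarzhinsky, Zelnikov and Heinrich \cite{fszh} separated the Hamilton-Jacobi equation of this metric for the Kerr-Newman black hole. Their result was extended to a cosmological constant and to current-carrying strings in \cite{cfh}, to the five-dimensional Myers-Perry metric in \cite{fs}, and to the Kerr-NUT-AdS metrics of all dimensions in \cite{kf}. These works use one distinguished timelike Killing vector, the principal one. Other Killing vectors were considered for the Kerr metric in \cite{fhd}, and every Killing vector of $AdS_5$ is known to give an integrable problem \cite{mhki}. Igata and Ishihara \cite{ii} found that strings along the Hopf fibers separate in the five-dimensional Myers-Perry metric, and also in the Kerr-AdS metric with equal angular momenta.

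The charged black hole of five-dimensional minimal gauged supergravity \cite{cclp} behaves differently. Geodesics and charged scalar fields separate in this background \cite{dkl}. However, Ahmedov and Aliev \cite{aa} showed that for a string along the principal Killing vector, the radial and polar variables separate only if the charge vanishes or the angular momenta are equal. In the general case they obtained a conformal Killing tensor. A recent study of the drag force in this background treats the case of unequal angular momenta and nonzero charge by an expansion in slow rotation \cite{ovch}.

Failure to separate in given coordinates does not imply nonintegrability. Thus the following question remains: {\it For which Killing vectors does the effective metric have an additional Killing tensor, of any rank}? Prolongation methods settle such questions one rank at a time \cite{km}, while differential Galois theory has been applied to individual metrics and concerns integrals that are meromorphic in a complex domain \cite{mps}. We are not aware of a result of either kind for the present problem.

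The aim of this paper is to answer the question for all ranks at once. We start from the classical observation of Birkhoff and Kolokoltsov that the leading coefficient of a polynomial integral on a surface depends on one null coordinate only \cite{bk}. We then show that the complex singularities of the metric fix this coefficient in incompatible ways. The general idea that behavior in the complex domain obstructs integrals goes back to Kozlov and Ziglin \cite{kz}. In Sec.~II we describe the string models and define integrability. In Sec.~III we find the separable cases, construct their Killing tensor and state the classification theorem. In Sec.~IV we prove that there are no other integrable cases, and we treat equal angular momenta.

\section{String Motion along a Killing Vector}

Let $g$ be the five-dimensional metric and let ${\cal A}$ be the gauge potential, in the normalization fixed in Sec.~III. Besides the Nambu-Goto string in the metric $g$, we consider Nielsen's current-carrying string \cite{nielsen}. This is a Nambu-Goto string in the six-dimensional metric
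\begin{equation}
\hat g=g+(d\zeta+\kappa{\cal A})^2\,,
\label{kk}
\end{equation}
where the worldsheet scalar $\zeta$ carries the current and the constant $\kappa$ is the electromagnetic coupling. We take the worldsheet to be tangent to
\begin{equation}
\hat\xi=\xi+j\,\partial_\zeta\,,\qquad
\xi=\Omega_0\,\partial_t+\Omega_1\,\partial_\phi+\Omega_2\,\partial_\psi\neq0\,,
\label{xi}
\end{equation}
with real constant coefficients. We assume that $\hat\xi^2$ does not vanish identically. The string is stationary where $\hat\xi$ is timelike, but the sign of $\hat\xi^2$ will play no role. All formulas below apply to the ordinary Nambu-Goto string after one omits $\zeta$ and sets $\kappa=j=p_\zeta=0$.

The string projects to a geodesic of the effective metric $-\hat\xi^2h_{ik}$, where $h_{ik}$ is the metric induced on the space of orbits of $\hat\xi$ \cite{fszh,fs}. Covectors on this space are the covectors that annihilate $\hat\xi$. The geodesic Hamiltonian is therefore
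\begin{equation}
H=-\frac{\hat g^{\mu\nu}p_\mu p_\nu}{\hat\xi^2}\,,\qquad \hat\xi^\mu p_\mu=0\,.
\label{ham}
\end{equation}
All coordinates on the orbit space except $r$ and $\theta$ are cyclic. We denote the conserved momenta by $L_a$. There are two of them for the ordinary string and three for the current-carrying one. In either case, Liouville integrability requires one integral in addition to $H$ and $L_a$.

A Killing tensor of rank $n$ is the same as an integral that is a homogeneous polynomial of degree $n$ in the momenta. We call the motion {\it integrable} if, on some open set of the orbit space, there is a Killing tensor that commutes with the $L_a$ and is not a polynomial in $H$ and $L_a$. The open set may be arbitrarily small, and no condition is imposed at the horizon or at infinity.

\section{Separation of Variables near Charged Black Holes}

In coordinates that do not rotate at infinity, the solution of \cite{cclp} is
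\begin{eqnarray}
g&=&-\frac{\Delta_\theta(1+r^2/l^2)}{\Xi_a\Xi_b}\,dt^2
+\frac{r^2+a^2}{\Xi_a}\sin^2\theta\,d\phi^2+\frac{r^2+b^2}{\Xi_b}\cos^2\theta\,d\psi^2\nonumber\\
&&+\,\Sigma\left(\frac{r^2dr^2}{X(r^2)}+\frac{d\theta^2}{\Delta_\theta}\right)
+\frac{2\nu\,(M\nu-Q\varpi)}{\Sigma}-{\cal A}^2\,,\qquad {\cal A}=\frac{Q\,\nu}{\Sigma}\,.
\label{metric}
\end{eqnarray}
Here $\Xi_a=1-a^2/l^2$, $\Xi_b=1-b^2/l^2$, and
\begin{gather}
x=r^2,\quad y=-a^2\cos^2\theta-b^2\sin^2\theta,\quad \Sigma=x-y,\quad \Delta_\theta=1+y/l^2,\nonumber\\
Y(s)=(s+a^2)(s+b^2)(1+s/l^2),\qquad X(s)=Y(s)-2Ms+Q^2+2abQ,\nonumber\\
\nu=\frac{\Delta_\theta\,dt}{\Xi_a\Xi_b}-\frac{a\sin^2\theta}{\Xi_a}\,d\phi-\frac{b\cos^2\theta}{\Xi_b}\,d\psi,\qquad
\varpi=b\sin^2\theta\,d\phi+a\cos^2\theta\,d\psi-\frac{ab}{l^2}\,\nu .
\end{gather}
The gauge potential of \cite{cclp} is $\sqrt3\,{\cal A}$. We assume $a^2,b^2<l^2$ and allow $l=\infty$. We also assume that there is a horizon, possibly degenerate, at some $r_+>0$. The equation $X(r_+^2)=0$ reads $2Mr_+^2=Y(r_+^2)-a^2b^2+(ab+Q)^2$, whence
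\begin{equation}
2M>a^2+b^2\,.
\label{mass}
\end{equation}
In particular, $X$ and $Y$ are different polynomials.

Until Sec.~IV\,E we take $a^2\neq b^2$. We introduce the coordinates
\begin{gather}
\tau_0=\frac{t}{\Xi_a\Xi_b}-\frac{a^3\phi/\Xi_a-b^3\psi/\Xi_b}{a^2-b^2}\,,\qquad
\tau_1=\frac{t}{l^2\Xi_a\Xi_b}-\frac{a\phi/\Xi_a-b\psi/\Xi_b}{a^2-b^2}\,,\nonumber\\
\tau_2=\frac{ab\,t}{l^4\Xi_a\Xi_b}-\frac{b\phi/\Xi_a-a\psi/\Xi_b}{a^2-b^2}\,,
\end{gather}
in which $\nu=d\tau_0+y\,d\tau_1$ and $\varpi=-ab\,d\tau_1-y\,d\tau_2$. The metric then takes the known canonical form (cf.\ \cite{kky})
\begin{equation}
g=\frac{\Sigma}{4}\left(\frac{dx^2}{X}-\frac{dy^2}{Y}\right)-\frac{X\nu^2}{x\Sigma}
+\frac{Y(d\tau_0+x\,d\tau_1)^2}{y\Sigma}-\frac{(ab\,\nu-x\varpi-y{\cal A})^2}{xy}\,,
\label{canon}
\end{equation}
with $X=X(x)$ and $Y=Y(y)$. Let $\pi_k$ be the momentum conjugate to $\tau_k$. Expanding $p-\kappa p_\zeta{\cal A}$ in the orthogonal coframe of (\ref{canon}), we obtain $\Sigma\,\hat g^{\mu\nu}p_\mu p_\nu={\cal X}-{\cal Y}$, where
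\begin{eqnarray}
{\cal X}&=&4Xp_x^2-\frac{\left[\pi_0x^2-(\pi_1+\kappa Qp_\zeta)x+(ab+Q)\pi_2\right]^2}{xX}+\frac{\pi_2^2}{x}+p_\zeta^2\,x\,,\nonumber\\
{\cal Y}&=&4Yp_y^2-\frac{\left[\pi_0y^2-\pi_1y+ab\,\pi_2\right]^2}{yY}+\frac{\pi_2^2}{y}+p_\zeta^2\,y\,.
\end{eqnarray}
Thus
\begin{equation}
H=-\frac{{\cal X}-{\cal Y}}{\lambda}\,,\qquad \lambda=\Sigma\,\hat\xi^2\,.
\end{equation}

Let $\xi_k=d\tau_k(\xi)$ be the components of $\xi$ in the new coordinates. From (\ref{kk}) and (\ref{metric}) we find
\begin{equation}
\lambda=(x-y)\left[c_0+j^2+c_1(x+y)+Cxy\right]+N(y)-\frac{q\,\beta(y)^2}{x-y}\,,
\label{lambda}
\end{equation}
where
\begin{equation}
q=(1-\kappa^2)Q^2,\qquad \beta(y)=\xi_0+\xi_1y,\qquad
N(y)=2\beta\left[M\beta+Q(ab\,\xi_1+\xi_2y+\kappa j)\right].
\label{defs}
\end{equation}
The constants $c_0$, $c_1$ and $C$ come from the first line of (\ref{metric}):
\begin{eqnarray}
c_0+c_1(x+y)+Cxy&=&-\frac{\Omega_0^2(1+x/l^2)(1+y/l^2)}{\Xi_a\Xi_b}+\frac{\Omega_1^2(x+a^2)(y+a^2)}{\Xi_a(a^2-b^2)}\nonumber\\
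&&-\,\frac{\Omega_2^2(x+b^2)(y+b^2)}{\Xi_b(a^2-b^2)}\,.
\end{eqnarray}
In terms of the $\xi_k$ we have
\begin{equation}
C=\Big(1+\frac{a^2+b^2}{l^2}\Big)\xi_1^2-\frac{2\xi_0\xi_1}{l^2}-\xi_2^2\,,\qquad
c_1=\Big(a^2+b^2+\frac{a^2b^2}{l^2}\Big)\xi_1^2-2ab\,\xi_1\xi_2-\frac{\xi_0^2}{l^2}\,.
\label{Cc}
\end{equation}
Since $\xi\neq0$, the first of these formulas shows that $\beta\not\equiv0$ whenever $C=0$.

Only the terms with $C$ and $q$ in (\ref{lambda}) couple $x$ and $y$. The condition $C=0$ defines the quadric cone
\begin{equation}
\frac{\Omega_1^2-\Omega_0^2/l^2}{\Xi_a}=\frac{\Omega_2^2-\Omega_0^2/l^2}{\Xi_b}\,.
\label{cone}
\end{equation}
If $C=q=0$, then $\lambda=\lambda_1(x)-\lambda_2(y)$ with
\begin{equation}
\lambda_1=(c_0+j^2)x+c_1x^2\,,\qquad \lambda_2=(c_0+j^2)y+c_1y^2-N(y)\,.
\end{equation}
The Hamilton-Jacobi equation $H=m^2$ then separates into ${\cal X}+m^2\lambda_1={\cal K}$ and ${\cal Y}+m^2\lambda_2={\cal K}$. The separation constant gives the second rank Killing tensor
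\begin{equation}
{\cal K}={\cal K}^{ik}p_ip_k=\frac{\lambda_1{\cal Y}-\lambda_2{\cal X}}{\lambda_1-\lambda_2}\,.
\label{killing}
\end{equation}
At $L_a=0$ it is not a constant multiple of $H$, because $\lambda_1\neq\lambda_2$. Hence the motion is integrable. The condition $q=0$ can be met in two ways.

\subsection{Neutral black holes}

For $Q=0$ every vector on the cone (\ref{cone}) gives an integrable Nambu-Goto string. The cone contains the principal vector
\begin{equation}
\partial_{\tau_0}=\partial_t+\frac{a}{l^2}\,\partial_\phi+\frac{b}{l^2}\,\partial_\psi\,,
\label{principal}
\end{equation}
which is the one used in \cite{fs,kf,aa}. For finite $l$ this vector is the member $k=1$ of the family
\begin{equation}
\Omega_0=1\,,\qquad l^2\Omega_1^2=1-k\,\Xi_a\,,\qquad l^2\Omega_2^2=1-k\,\Xi_b\,,
\end{equation}
whose real members with $k>0$ are timelike at infinity. For $\Omega_0=0$ the cone gives toroidal spirals with $\Omega_2^2/\Omega_1^2=\Xi_b/\Xi_a$. These reduce to the Hopf loops of \cite{ii} when $l=\infty$.

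\subsection{Critical coupling}

For $\kappa^2=1$ the term $-{\cal A}^2$ in (\ref{metric}) cancels in $\hat g$. The string is then integrable on the whole cone, for arbitrary $Q$ and $j$.

This coupling has a natural origin. In the uplift of the solution to type IIB supergravity on $S^5$, the ten-dimensional metric restricted to the Hopf fiber over a point of $\mathbb{CP}^2$ is (\ref{kk}) with $\kappa^2=1$ \cite{uplift}. This six-dimensional submanifold is the fixed set of a group $U(2)$ of isometries, so it is totally geodesic. The dilaton is constant and the two-form potentials vanish. The critical Nielsen string is therefore a classical fundamental string of the ten-dimensional theory. Such uplifts were used earlier to study trailing strings near charged black branes \cite{drag}.

Our main result is that these two cases exhaust the integrable ones.

\medskip
\noindent{\bf Theorem.} {\it Let $a^2\neq b^2$. If $l=\infty$ and $q\neq0$, assume that $\hat\xi$ is not proportional to $\partial_t\pm\partial_\zeta$. Then the string motion is integrable if and only if $(1-\kappa^2)Q^2=0$ and $\xi$ lies on the cone (\ref{cone}).}
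\medskip

The two excluded directions are null at infinity and do not occur for the ordinary string. Thus for $Q\neq0$ and $a^2\neq b^2$, no vector (\ref{xi}) gives an integrable Nambu-Goto string.

\section{Killing Tensors of Arbitrary Rank}

\subsection{Reduction to two dimensions}

We write $H=H_0+H^{ab}(x,y)L_aL_b$ and order the terms of an integral by their degree in $L_a$, in the spirit of \cite{km}. If the integral commutes with the $L_a$, the coefficients of its lowest terms are integrals of $H_0$. Suppose that every homogeneous polynomial integral of $H_0$ is {\it trivial}, that is, a constant times a power of $H_0$. We can then remove the lowest terms by subtracting a polynomial in $H$ and $L_a$. After finitely many such steps nothing is left. It is therefore enough to show that $H_0$ has only trivial integrals unless $C=q=0$.

Let $x(u)$ and $y(v)$ be nonconstant solutions of
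\begin{equation}
x'^{\,2}=X(x)\,,\qquad y'^{\,2}=Y(y)\,.
\end{equation}
They are meromorphic in the complex plane. In the null coordinates $z=u+v$ and $w=u-v$ we have, after dropping a constant factor,
\begin{equation}
H_0=p_zp_w/\lambda\,.
\end{equation}
Here $\lambda$ is a meromorphic function on $\mathbb{C}^2$. Let $D$ be the connected open set on which it is holomorphic and nonzero.

We use one standard fact. Killing tensors of a given rank are the parallel sections of a linear connection built from the Levi-Civita connection, the curvature and its derivatives \cite{prolong}. For an analytic metric they are therefore analytic, and they can be continued along every path on which the metric is regular. In our case a local integral of $H_0$ continues holomorphically along every path in $D$. We do not assume that the continuation is single-valued.

Suppose that nontrivial local integrals exist, and let
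\begin{equation}
F=\sum_{i=0}^n\frac{F_i(z,w)}{\lambda^i}\,p_z^{\,n-i}p_w^{\,i}
\end{equation}
be one of the smallest degree $n\geq1$. The condition $\{H_0,F\}=0$ is equivalent to
\begin{equation}
\partial_wF_{i+1}+\lambda\,\partial_zF_i+(n-2i)\,(\partial_z\lambda)\,F_i=0\,,\qquad i=-1,\dots,n\,,
\label{rec}
\end{equation}
with $F_{-1}=F_{n+1}=0$. Hence the coefficient of $p_z^n$ is a function $F_0=A(z)$. In the same way, the coefficient of $p_w^n$ is a function $B(w)$ \cite{bk}. They cannot both vanish, since $F/H_0$ would then be a nontrivial integral of lower degree. The function $y(v)$ is even about a suitable point, and reflection in that point is an isometry that exchanges the two null directions. We may thus assume that $A\not\equiv0$.

The function $A$ does not change when $F$ is continued along a line $z={\rm const}$. This allows us to compare the restrictions imposed on it by different singularities on such a line.

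\subsection{Restrictions on the leading coefficient}

Let $\lambda$ have a pole of order $s$ along a piece of a curve that is not null. We reparametrize $w$ so that the curve is $w=z$, and transform $\lambda$ so that $\lambda\,dz\,dw$ is preserved. This does not affect $A$. Near a generic point of the curve, $\lambda=h(z)(w-z)^{-s}+\dots$ with $h\neq0$. For $s=1$, the function $h$ is the residue of $\lambda\,dw$ and can be computed in the original coordinates.

\medskip
\noindent{\bf Lemma 1.} {\it If $s=1$ or $s=4$, then $A={\rm const}\cdot h^{\,n/(s-2)}$.}
\medskip

{\it Proof.} Put $\rho=(w+z)/2$ and $\varepsilon=(w-z)/2$. We integrate (\ref{rec}) successively in $w$, starting from $F_0=A$. This shows that $\varepsilon^{si}F_i$ is a polynomial in $\ln\varepsilon$ with holomorphic coefficients. A new logarithm in $F_i$ arises only from a term $\varepsilon^{-1}$ in $\partial_wF_i$, and so at relative order $\varepsilon^{si}$. We therefore have an expansion
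\begin{equation}
F=F^{(0)}+\varepsilon\,\big(F^{(1)}+\tilde F\ln\varepsilon\big)+O(\varepsilon^2\ln^n\varepsilon)\,,
\end{equation}
which may be differentiated term by term. Its coefficients depend on $\rho$ and are homogeneous polynomials in $p_\rho$ and $p_\varepsilon$. In these variables the conservation law reads
\begin{equation}
p_\rho\,\partial_\rho F-p_\varepsilon\,\partial_\varepsilon F+\frac{p_\rho^2-p_\varepsilon^2}{2}
\left(\partial_\rho\ln\lambda\;\frac{\partial F}{\partial p_\rho}+\partial_\varepsilon\ln\lambda\;\frac{\partial F}{\partial p_\varepsilon}\right)=0\,.
\end{equation}
The terms of order $\varepsilon^{-1}$ show that $F^{(0)}$ does not depend on $p_\varepsilon$. Setting $p_w=0$, we identify $F^{(0)}=A(\rho)\,p_\rho^n$.

Next put $p_\rho=1$, $p_\varepsilon=\mu$ and ${\cal L}=\mu+\frac s2(1-\mu^2)\,\partial_\mu$. The terms of order $\ln\varepsilon$ and $\varepsilon^0$ give
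\begin{equation}
{\cal L}\tilde F=0\,,\qquad
{\cal L}F^{(1)}+\mu\tilde F=A'+\frac n2\,(1-\mu^2)\,A\,\frac{h'}{h}\,.
\end{equation}
The first equation gives $\tilde F\propto(1-\mu^2)^{1/s}$, which is even in $\mu$. Since ${\cal L}$ reverses parity, the even part of the second equation involves only the odd part of $F^{(1)}$. Now
\[
{\cal L}\mu^k=(1-sk/2)\,\mu^{k+1}+(sk/2)\,\mu^{k-1},
\]
and $sk\neq2$ for odd $k$. The odd part of $F^{(1)}$ must therefore be linear, say $c\mu$, with
\[
\frac s2\,c=A'+\frac n2\,A\,\frac{h'}{h}\,,\qquad \Big(1-\frac s2\Big)c=-\frac n2\,A\,\frac{h'}{h}\,.
\]
Adding these equations gives $c=A'$. The second one then becomes $(s-2)A'/A=n\,h'/h$. $\square$

\medskip
\noindent{\bf Lemma 2.} {\it Let $\lambda=e^{\sigma w}[\alpha(z)+o(1)]$ as ${\rm Re}\,w\to+\infty$, uniformly for $z$ in a disc on which $\alpha\neq0$, with $\sigma>0$. Put $Z=\int\alpha\,dz$. Then
\begin{equation}
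A=\Pi(Z)/\alpha^n\,,
\label{flatA}
\end{equation}
where $\Pi$ is a polynomial of degree at most $n$.}
\medskip

{\it Proof.} Continue $F$ to large ${\rm Re}\,w$. By Cauchy's estimates, the error terms can be differentiated in $z$. Induction in (\ref{rec}) then gives $F_i=e^{i\sigma w}[\alpha^{2i-n}\chi_i(z)+o(1)]$ for each integer $i$, where
\[
\chi_0=\alpha^nA\,,\qquad (i+1)\,\sigma\chi_{i+1}=-\,d\chi_i/dZ\,.
\]
Since $F_{n+1}=0$, we obtain $d^{\,n+1}\chi_0/dZ^{n+1}=0$. $\square$
\medskip

If $q\beta\not\equiv0$, the function (\ref{lambda}) has a simple pole on the curve $x(u)=y(v)$. This curve is not null at generic points, because $\partial_z\Sigma\,\partial_w\Sigma=(X-Y)/4$. Since $\partial_w\Sigma=(x'+y')/2$, Lemma 1 gives
\begin{equation}
A(u+v)={\rm const}\cdot\left(\frac{x'(u)+y'(v)}{\beta(y)^2}\right)^{n}\qquad\mbox{on}\quad x(u)=y(v)\,.
\label{poleA}
\end{equation}
The constant is nonzero, but may depend on the branch of the curve.

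\subsection{Negative cosmological constant}

For finite $l$, the polynomials $X$ and $Y$ are cubics with the same two leading coefficients. We can choose the origins of $u$ and $v$ so that
\begin{equation}
x=\frac{4l^2}{u^2}+s_0+O(u^2)\,,\qquad y=\frac{4l^2}{v^2}+s_0+O(v^2)\,,\qquad s_0=-\frac{l^2+a^2+b^2}{3}\,.
\label{laurent}
\end{equation}
The roots of $Y$ are distinct, so $y(v)$ is an elliptic function. The function $x(u)$ is allowed to degenerate.

Let $N_2$ be the coefficient of $y^2$ in $N(y)$. Every line $z={\rm const}$ meets the two lines $u=0$ and $v=0$. By (\ref{lambda}), the coefficients of the fourth order poles of $\lambda$ on these lines are, respectively,
\begin{equation}
h\propto C\,y(z)+c_1\qquad\mbox{and}\qquad h\propto C\,x(z)+c_1-N_2\,.
\label{fourth}
\end{equation}
There are three cases to exclude.

(i) Let $C\neq0$. By Lemma 1, both functions in (\ref{fourth}) are proportional to $A^{2/n}$, and hence to each other. Comparing the first two terms in (\ref{laurent}), we find $x(z)\equiv y(z)$. This gives $X\equiv Y$, in contradiction with (\ref{mass}).

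(ii) Let $C=0$ and $q\neq0$, and let $c_1$ and $N_2$ not both vanish. One of the functions (\ref{fourth}) is then a nonzero constant, so $A$ is constant. By (\ref{poleA}), $\sqrt{X(s)}+\sqrt{Y(s)}=c\,\beta(s)^2$ with $c\neq0$. Then $\sqrt X-\sqrt Y=(X-Y)/(c\beta^2)$ is also rational in $s$. It follows that $\sqrt Y$ is rational, which is impossible for a cubic.

(iii) Let $C=c_1=N_2=0$ and $q\neq0$. By (\ref{Cc}), $\xi_1=0$ would imply $\xi=0$, so $\xi_1\neq0$. Then (\ref{defs}) shows that $N$ is a constant multiple of $\beta$. Consequently $\Sigma\lambda$ is a nonzero quadratic form in $\Sigma$ and $\beta$ with constant coefficients. The zeros and poles of $\lambda$ thus lie on lines $u={\rm const}$, on lines $v={\rm const}$, and on curves $x=y+k\beta(y)$ with constant $k$.

No line $z={\rm const}$ is contained in one of these curves. Indeed, along such a line $x$ and $y$ are nonconstant and $dx^2/X=dy^2/Y$. We would have $1+k\xi_1\neq0$ and
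\[
X\big(y+k\beta(y)\big)=(1+k\xi_1)^2\,Y(y)\,.
\]
The cubic terms force $k=0$, and then $X\equiv Y$. Hence every line $z={\rm const}$ lies in $D$, apart from isolated points. We can therefore continue $F$ over any path in the $z$-plane, moving along these lines when necessary. By the monodromy theorem, $A$ is an entire function.

A shift of $v$ by a period $\omega$ of $y(v)$ preserves the curve $x=y$ and the expression in parentheses in (\ref{poleA}). Thus $A(z+\omega)$ is a constant multiple of $A(z)$, and $A'/A$ is doubly periodic. Its residues are positive integers and must sum to zero over a period cell. Hence $A$ has no zeros. On the other hand, by (\ref{laurent}) the curve $x=y$ has a branch $v\simeq u$ through the origin. On this branch $x'+y'\propto u^{-3}$ and $\beta^2\propto u^{-4}$ to leading order. Equation (\ref{poleA}) then gives $A(0)=0$, a contradiction.

This proves the theorem for finite $l$.

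\subsection{Zero cosmological constant}

For $l=\infty$ we can take
\begin{equation}
x=x_c+e^u+k_1e^{-u}\,,\qquad y=y_c+e^{-v}+k_2e^{v}\,,\qquad x_c-y_c=M\,.
\end{equation}
Here $k_2=(a^2-b^2)^2/16>0$, and $k_1\geq0$ because $X$ has a real root. As ${\rm Re}\,w\to+\infty$, we have $x\simeq e^{(w+z)/2}$ and $y\simeq e^{(w-z)/2}$. The leading term of (\ref{lambda}) is
\[
\begin{array}{ll}
C\,e^{3w/2}\,(e^{z/2}-e^{-z/2}) & \quad\mbox{if } C\neq0\,,\\[1mm]
e^{w}\,[\,c_1e^{z}-(c_1-N_2)e^{-z}\,] & \quad\mbox{if } C=0\,,\ \xi_1\neq0\,,\\[1mm]
(j^2-\xi_0^2)\,e^{w/2}\,(e^{z/2}-e^{-z/2}) & \quad\mbox{if } C=0\,,\ \xi_1=0\,.
\end{array}
\]
In the second case, (\ref{Cc}) gives $\xi_2=\pm\xi_1$ and $c_1=(a\mp b)^2\xi_1^2\neq0$. In the third case $\xi=\xi_0\partial_t$. We need this case only for $q\neq0$, and then $j^2\neq\xi_0^2$ by assumption. Thus Lemma 2 always applies, with
\begin{equation}
\alpha=\alpha_+e^{\gamma z}+\alpha_-e^{-\gamma z}\,,\qquad \alpha_+\neq0\,,\qquad \gamma\in\{1/2,\,1\}\,.
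\label{alpha}
\end{equation}

It follows from (\ref{flatA}) that $A$ is meromorphic in the whole plane, has period $4\pi i$, and is bounded as ${\rm Re}\,z\to+\infty$. Moreover, its zeros and poles have order at most $n$. Where $\alpha\neq0$ this holds because $Z$ is a local coordinate. At a zero of $\alpha$, which is simple, it holds because $\Pi(Z)$ vanishes to order at most $2n$. By the reflection symmetry, $B(w)$ is also meromorphic with period $4\pi i$.

(i) Let $q\beta\not\equiv0$. We follow the curve $x=y=s$ to $s\to+\infty$ and use (\ref{poleA}). If $\xi_1=0$, we take the branch $u,v\to+\infty$. There $x'+y'\simeq2s$, so $A$ is unbounded as $z\to+\infty$. If $\xi_1\neq0$, we take the branch $u\to+\infty$, $v\to-\infty$. There
\[
z=-M/s+O(s^{-2})\,,\qquad x'+y'=-M+O(s^{-1})\,,
\]
so $A$ has a zero of order $2n$ at $z=0$. Both conclusions contradict the properties just established.

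(ii) Let $q\beta\equiv0$ and $C\neq0$. Now $\lambda$ is entire and has period $4\pi i$ in $w$. Only the term $Cxy(x-y)$ makes a nonconstant contribution to its average over this period. The average is
\begin{equation}
R(z)=R_0+2CM\,(k_2e^{z}+k_1e^{-z})\,,
\label{average}
\end{equation}
where $R_0$ is a constant.

Continue $F$ from $w$ to $w+4\pi i$ at fixed $z$, and let $G$ be the difference between the resulting integral and $F$. The coefficients of $p_z^n$ and $p_w^n$ in $G$ vanish. Equation (\ref{rec}) for $F_1$ gives
\begin{equation}
G_1=-4\pi i\,E(z)\,,\qquad E=RA'+nR'A\,.
\end{equation}
For $n=1$ we have $G=0$. For $n\geq2$, the quotient $G/H_0$ is an integral of degree $n-2$ with leading coefficient $G_1$. It is trivial, because $n$ is minimal. Hence $E=0$ if $n\neq2$, and $E$ is constant if $n=2$.

Let $d$ be the degree of $\Pi$. As $z\to+\infty$, we have $A\simeq A_+e^{(d-n)z/2}$ with $A_+\neq0$, and so
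\[
E\simeq CMk_2\,(n+d)\,A_+\,e^{(d-n+2)z/2}\,.
\]
Thus $E$ does not vanish, which forces $n=2$ and $d=0$. Then $A\propto\alpha^{-2}$ and $E\propto(R/\alpha)'/\alpha$. Constancy of $E$ now means that
\begin{equation}
R=\alpha\,(cZ+c')
\label{last}
\end{equation}
for some constants $c$ and $c'$. Here $\alpha\propto e^{z/2}-e^{-z/2}$, and we may take $\alpha Z\propto e^z-e^{-z}$. Comparison with (\ref{average}) gives $k_1=-k_2$, which is impossible. This completes the proof of the theorem.

\subsection{Equal angular momenta}

The same lemmas apply when $a=b$. The case $a=-b$ reduces to this one by reversing the signs of $\psi$, $Q$ and $\kappa$. We put $\Xi=\Xi_a$, and replace $y$ by $\eta=\cos2\theta$ and $Y$ by $\Xi(\eta^2-1)$. Now $\Sigma=x+a^2$, and (\ref{metric}) gives
\begin{equation}
\lambda=P(\eta)\,\Sigma^2+(j^2-\Omega_0^2)\,\Sigma+N(\eta)-\frac{q\,\beta(\eta)^2}{\Sigma}\,,
\end{equation}
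where $N$ is a polynomial of degree at most two and
\[
P=\frac{\Omega_1^2\sin^2\theta+\Omega_2^2\cos^2\theta-\Omega_0^2/l^2}{\Xi}\,,\qquad
\beta=\frac{\Omega_0-a\,\Omega_1\sin^2\theta-a\,\Omega_2\cos^2\theta}{\Xi}\,.
\]
By continuity in $b$, the function $\Sigma\,\hat g^{\mu\nu}p_\mu p_\nu$ is still a sum of a radial and a polar part. The variables therefore separate if $P$ and $q\beta$ are constant, that is, if
\begin{equation}
\Omega_1^2=\Omega_2^2\,,\qquad q\,a\,(\Omega_1-\Omega_2)=0\,.
\label{equal}
\end{equation}
{\it For a nonextremal black hole with $a=b$, the conditions (\ref{equal}) are also necessary for integrability.}

To see this, note that $X$ has simple roots in the nonextremal case. For $Q\neq0$, inequality (\ref{mass}) gives $X(-a^2)=(Q+a^2)^2+a^2(2M-a^2)>0$. Hence $\Sigma$ has simple zeros on certain lines $u={\rm const}$, and the residue of $\lambda$ there is proportional to $q\beta^2$.

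For finite $l$, the function $x(u)$ is elliptic. On the lines where it has poles, the coefficient of the fourth order pole of $\lambda$ is proportional to $P$. Both kinds of lines repeat with the periods of $x(u)$. By Lemma 1, the zeros of $P$ and of $q\beta$, as functions of $v$, must then be invariant under a lattice of rank two. However, the zeros of a nonconstant linear function of $\eta=\cosh(\sqrt\Xi\,v)$ form a nonempty subset of a vertical strip. Hence $P$ and $q\beta$ are constant.

For $l=\infty$ we take $\Sigma=M+e^u+k_1e^{-u}$ and $\eta=e^{-v}+k_2e^v$, with $k_1>0$ and $k_2=1/4$. Suppose that (\ref{equal}) fails. Then $P\not\equiv0$, and Lemma 2 applies with $\alpha$ of the form (\ref{alpha}). If $q\beta$ is not constant, Lemma 1 gives $A\propto\beta^{-2n}$. This has poles of order at least $2n$, which (\ref{flatA}) does not allow. If $q\beta$ is constant, then $dP/d\eta\neq0$ and $\alpha\propto e^{z/2}$. The argument of Sec.~IV\,D(ii) applies with $C$ replaced by $dP/d\eta$, since the term $q\beta^2/\Sigma$ depends on $u$ alone and only changes $R_0$. The right-hand side of (\ref{last}) now contains no term $e^{-z}$. This requires $k_1=0$, a contradiction.

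\subsection{Killing tensors without axial symmetry}

So far the Killing tensors were required to commute with the $L_a$. For $\Omega_0\neq0$ this requirement can be dropped. The cyclic coordinates $\varphi^a$ on the orbit space are then angles, provided that we take $\zeta$ to be periodic. Consider one of the nonintegrable cases, and a Killing tensor on a connected open set that is invariant under shifts of these angles.

Each nonzero Fourier component $e^{im_a\varphi^a}f$ of the tensor is an integral. Hence $f\bar f$ is an integral that commutes with the $L_a$, and so it is a polynomial in $H$ and $L_a$. For fixed generic real $L_a$, it is a constant times a product of factors $H-E_k$ with constant $E_k$. The function $H^{ab}L_aL_b$ is not constant, since it diverges on the axis $\theta=0$. At a generic point each factor is therefore a nondegenerate, and so irreducible, quadratic polynomial in $p_r$ and $p_\theta$.

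By unique factorization, $f$ is a product of some of these factors and a function $f_0(r,\theta)$. Thus $e^{im_a\varphi^a}f_0$ is conserved. The part of its conservation law that is independent of $p_r$ and $p_\theta$ reads $H^{ab}m_aL_b=0$. Since $H^{ab}$ is nondegenerate and the $L_a$ are generic, $m_a=0$. Every such Killing tensor is therefore a polynomial in $H$ and $L_a$.

In particular, this applies to the ordinary string along the vector (\ref{principal}). {\it For $Q\neq0$ and $a^2\neq b^2$, every Killing tensor of the effective metric of Ref.~\cite{aa}, of any rank, is a combination of symmetrized products of that metric and the two rotational Killing vectors.}

\section{Conclusion}

We have classified the integrable strings tangent to a Killing vector of the rotating charged black hole of five-dimensional minimal gauged supergravity. For $a^2\neq b^2$ there are exactly two obstructions. One is the constant $C$, which depends on the Killing vector but not on the mass or the charge. The other is $(1-\kappa^2)Q^2$. When both vanish, the Hamilton-Jacobi equation separates and the Killing tensor is (\ref{killing}). Otherwise no Killing tensor of any rank completes the set of commuting integrals, even locally. For the string studied by Ahmedov and Aliev, the condition that $Q=0$ or $a^2=b^2$ is thus necessary as well as sufficient for integrability. The charge obstruction disappears for the fundamental string of the type IIB uplift.

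The proof concerns integrals that are polynomial in the momenta. It does not exclude other integrals, and it does not show that the real string configurations are chaotic. We have also left two special cases unclassified: extremal black holes with $a^2=b^2$ when the separability conditions of Sec.~IV\,E fail, and the directions $\partial_t\pm\partial_\zeta$ for $l=\infty$, $a^2\neq b^2$ and $q\neq0$. Lemmas 1 and 2 use only the leading singularities of the conformal factor, so they can also be applied to other metrics that are conformal to separable ones.

\end{document}
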